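\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}\def\Pb{\mathbb{P}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\bE{\mathbf{E}}\def\bP{\mathbf{P}}\def\n{\mathbf{n}}\def\e{\mathbf{e}}
\def\J{\mathcal{J}}\def\K{\mathcal{K}}\def\M{\mathcal{M}}\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}\def\cS{\mathcal{S}}\def\cD{\mathcal{D}}
\def\i{\mathrm{i}}\def\eps{\varepsilon}\def\Un{\mathbf{1}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title[Persistence to all orders]{Persistence to all orders for additive functionals of skew Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first passage time of a homogeneous additive functional of a skew Bessel process is known to have a tail of order $t^{-\theta}$. We obtain the complete asymptotic expansion of this tail, with a relative error which is uniform in the starting point. The result holds for every dimension in $(0,2)$ and every degree of homogeneity for which the functional exists, principal values included. We express the law of the passage time and the leading constant by quadratures, and give both in closed form for a family containing the Hilbert transform of Brownian local time. This sharpens results of Isozaki and Kotani, of Profeta, and of Berger, B\'ethencourt and Tardif.
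\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the results}
Fix $\delta\in(0,2)$, $\eta\in(-1,1)$, $c>0$ and $\gamma>-1-\frac\delta2$, and put
$$p_\pm=\frac{1\pm\eta}{2},\qquad \mu=1-\frac\delta2,\qquad H=1+\frac\gamma2,\qquad \omega=\frac1H,\qquad \nu=\frac{\mu}{H}\in(0,2).$$
Let $Y$ be the skew Bessel process: $|Y|$ is a Bessel process of dimension $\delta$, and the excursions receive independent signs $\pm$ with probabilities $p_\pm$. We write $m(dy)=\mu^{-1}|y|^{\delta-1}dy$, and $L^y_t$ for the local times of $Y$ with respect to the measure equal to $p_\pm m$ on $\R_\pm$. Let $V(y)=|y|^\gamma(\Un_{\{y>0\}}-c\Un_{\{y<0\}})$. When $\nu<1$, that is $\gamma>-\delta$, we set
$$X_t=\int_0^tV(Y_u)\,du.$$
When $\nu\ge1$ this integral has to be compensated:
\begin{equation}\label{eq:pv}
X_t=\lim_{\eps\to0}\Big(\int_0^tV(Y_u)\Un_{\{|Y_u|>\eps\}}du-\Delta_\eps L^0_t\Big).
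\end{equation}
Here $\Delta_\eps=(p_+-cp_-)\int_\eps^\infty y^\gamma m(dy)$ if $\nu>1$. If $\nu=1$ we take $\Delta_\eps=0$ and always assume $p_+=cp_-$, which is necessary for self-similarity. The limit exists by the occupation formula, since $L_t^y-L_t^0=O(|y|^{\mu'})$ for every $\mu'<\mu$, locally uniformly in $t$. In all cases $X$ is a continuous, $H$-self-similar additive functional, monotone on each excursion interval of $Y$. The range of $\gamma$ cannot be enlarged: for $\gamma\le-1-\frac\delta2$, the contributions of the excursions are not square summable.

Let $\Pb_{(x,y)}$ be the law of $(X,Y)$ issued from $(x,y)$, let $\Pb=\Pb_{(0,0)}$, and
$$T_b=\inf\{t>0,\ X_t=b\},\qquad \sigma_0=\inf\{t\ge0,\ Y_t=0\}.$$
By translation we may take $x=0$, and $(b,y)$ then ranges over
$$\cD=\{b>0,\ y\in\R\}\cup\{b=0,\ y<0\}.$$
Define $\beta\in(0,1)$ by
$$\cot(\pi\beta)=\frac{c^\nu p_-/p_++\cos(\pi\nu)}{\sin(\pi\nu)}\quad(\nu\ne1),\qquad \cot(\pi\beta)=-\frac{\log c}{\pi}\quad(\nu=1),$$
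and set $\alpha=\nu-\beta\in(0,1)$, $\theta=H\beta\in(0,\mu)$ and
$$h(b,y)=\E_{(0,y)}\big[(b-X_{\sigma_0})_+^\beta\big].$$
Profeta \cite[Theorem 1]{Pro} showed, for $\delta\in[1,2)$ and $\gamma>0$, that
\begin{equation}\label{eq:old}
\Pb_{(0,y)}(T_b>t)\sim\kappa\,h(b,y)\,t^{-\theta},\qquad t\to+\infty,
\end{equation}
where $\kappa$ is an expectation under the law of a conditioned process. The Brownian case with $\gamma>-1$ is due to Isozaki and Kotani \cite{IsKo}, see also McGill \cite{McG}. Berger, B\'ethencourt and Tardif \cite{BBT} have since found the first order asymptotics for a large class of Markov processes and functionals, which contains all $\delta\in(0,2)$ and $\gamma>-\delta$. For odd Brownian principal values, the method of Isozaki \cite{Iso} gives two-sided bounds, see Simon \cite{Sim}. Apart from the integrated Brownian motion, for which explicit densities are available \cite{Gol,Lac}, we know of no rate of convergence in \eqref{eq:old}.

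Our main result gives all the following terms. With $\N=\{0,1,\ldots\}$, let
$$d(s)=\#\{(k,l)\in\N^2,\ s=\theta+kH+l\},\qquad \cS=\{s,\ d(s)\ge1\},\qquad \rho=b^{\omega}+y^2.$$

\begin{theorem}\label{theo:A}
Let $\kappa>0$ be given by \eqref{eq:kappa} below. There exist bounded functions $c_{s,j}$ on $\cD$ such that, for every $N>\theta$,
\begin{multline*}
\Pb_{(0,y)}(T_b>t)=\kappa\,h(b,y)\,t^{-\theta}\bigg(1+\sum_{\substack{s\in\cS\\ \theta<s\le N}}\ \sum_{j=0}^{d(s)-1}c_{s,j}(b,y)\Big(\frac\rho t\Big)^{s-\theta}\log^j\frac t\rho\\
+O\Big(\Big(\frac\rho t\Big)^{N-\theta}\Big)\bigg)
\end{multline*}
uniformly in $(b,y)\in\cD$ and $t\ge\rho$. For fixed $b>0$ and $y$, the expansion may be differentiated in $t$ any number of times.
\end{theorem}

In particular, there are no logarithms when $\gamma$ is irrational, and $T_b$ has a density for large $t$, equivalent to $\theta\kappa h(b,y)t^{-\theta-1}$, when $b>0$. The relative error stays uniform in the region $y>0$, $b\ll y^{2H}$, where $h$ is exponentially small. Two-parameter families of exponents also occur for the supremum of a stable process, see Kuznetsov \cite{Kuz}. Local expansions of finite order for the Kolmogorov equation, which corresponds to the integrated Brownian motion, were obtained by Kim and Weidner \cite{KiWe}.

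For $\gamma\ge0$, the first correction is explicit and never vanishes.

\begin{corollary}\label{cor:B}
The relative error in \eqref{eq:old} is $O((\rho/t)^{\min(1,H)})$ if $\gamma\ne0$, uniformly in $(b,y)\in\cD$ and $t\ge\rho$. Moreover, as $t\to+\infty$,
$$\frac{t^\theta}{\kappa}\,\Pb(T_1>t)-1\ \sim\ \frac{\kappa_1}{t\sin(\pi\omega)}\quad\text{if }\gamma>0,\qquad \sim\ \frac{\kappa_1\log t}{\pi t}\quad\text{if }\gamma=0,$$
where $\kappa_1=\theta E\,\Gamma(1+\beta)/\Gamma(1+\beta+\omega)$ and $E$ is the positive constant
$$E=(2H^2)^\omega\,\frac{\Gamma(1+\omega)^2\,\Gamma(\omega+\nu)\,\Gamma(\omega-\nu)}{2\pi\,\Gamma(2\omega)}\sin(\pi\beta)\Big(\sin(\pi(\omega-\alpha))+\frac{\sin(\pi\alpha)}{c^{\omega}}\Big).$$
\end{corollary}

One may hope that the series in Theorem \ref{theo:A} converges. The following solvable family shows that this is false in general.

\begin{theorem}\label{theo:C}
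Let $\gamma=-1$ and $c=1$, with $\eta=0$ if $\delta=1$. For $b,\lambda>0$ and $u=b\sqrt{\lambda/2}$,
$$\E\big[e^{-\lambda T_b}\big]=\frac{\Gamma(\nu)}{\Gamma(\alpha)\Gamma(\beta)}(\cosh u)^{\nu-1}\int_{\tanh u}^1w^{\beta-1}(1-w)^{\alpha-1}dw,$$
and consequently
$$\kappa=\frac{2^{-\beta/2}\,\Gamma(\nu)}{\Gamma(\alpha)\,\Gamma(1+\beta)\,\Gamma(1-\beta/2)}.$$
If $\delta=1$, so that $X$ is the Hilbert transform of Brownian local time, the Laplace transform equals $\frac2\pi\arccos\sqrt{\tanh u}$. The series for $\Pb(T_1>t)$ then has a non-zero term of order $t^{-\theta-H}$, and it diverges for every $t$.
\end{theorem}

\subsection{Explicit expression for $\kappa$}
Let $R$ be a Bessel process of dimension $\delta$, with laws $\bP_y$, generator $\cL=\frac12\partial_y^2+\frac{\delta-1}{2y}\partial_y$ and first zero $\sigma$. Set $A_t=\int_0^tR_u^\gamma du$ for $t\le\sigma$. For $\lambda\ge0$ and $\Re z\ge0$, the function
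$$\varphi_{\lambda,z}(y)=\bE_y\big[e^{-\lambda\sigma-zA_\sigma}\big]$$
is the bounded solution of $\cL\varphi=(\lambda+zy^\gamma)\varphi$ with $\varphi(0)=1$. Define
$$\J(z)=\int_0^\infty\varphi_{1,z}\,dm,\qquad \K(z)=\int_0^\infty\varphi_{1,z}\,\varphi_{0,z}\,dm,$$
$$q=\J(0)=\K(0)=\frac{\Gamma(1-\mu)}{2^\mu\,\Gamma(1+\mu)},\qquad D=\frac{\pi p_+(2H^2)^{-\nu}}{\Gamma(\nu)\Gamma(1+\nu)\sin(\pi\beta)},$$
and, for $z\in\i\R$,
$$\Psi(z)=D\,z^\beta(-z)^\alpha+p_+\K(z)+p_-\K(-cz).$$
We shall use the Cauchy transform
$$\cC[g](z)=\frac1{2\pi\i}\int_{-\i\infty}^{\i\infty}g(w)\frac{z\,dw}{w(z-w)},\qquad \Re z>0.$$
The function $\phi=\exp\cC[\log(\Psi/q)]$ will be seen to extend continuously to $\i\R$, where we put
$$G(z)=\frac{\phi(z)}{\Psi(z)}\big(p_+\J(z)+p_-\J(-cz)\big).$$

\begin{theorem}\label{theo:D}
The law of $T_b$ under $\Pb$ is determined by scaling and by
\begin{equation}\label{eq:F}
F(z):=z\int_0^\infty e^{-zb}\,\E\big[1-e^{-T_b}\big]\,db=\frac{1+\cC[G-1](z)}{\phi(z)},\qquad\Re z>0.
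\end{equation}
The constant in \eqref{eq:old} is
\begin{equation}\label{eq:kappa}
\kappa=\frac{\varpi\sqrt{q/D}}{\Gamma(1+\beta)\Gamma(1-\theta)}\exp\bigg(\int_0^\infty\Big(\frac{\beta-\alpha}2\Un_{\{\xi>1\}}-\frac{\arg\Psi(\i\xi)}{\pi}\Big)\frac{d\xi}\xi\bigg),
\end{equation}
where
$$\varpi=\Pb\Big(X_1<\sup_{t\le1}X_t\Big)=\frac12+\frac1\pi\int_0^\infty\Im G(\i\xi)\,\frac{d\xi}{\xi}\ \ge\ p_-.$$
\end{theorem}

When $c=1$ and $\eta=0$, the exponential factor equals one. For the integrated Brownian motion, the value $\varpi=\sqrt{3/8}$ found in \cite{MRZ} gives back the classical constant $3^{4/3}\Gamma(2/3)/(2^{13/12}\pi\Gamma(3/4))$ of \cite{Gol,IsWa}. We do not have a closed form of these integrals for general parameters.

\section{Proof of Theorems \ref{theo:A} and \ref{theo:D}}

There are four steps:
\begin{enumerate}[$i)$]
\item Section \ref{sec:WH} establishes \eqref{eq:F} and a functional equation for $F$;
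\item Sections \ref{sec:JK} and \ref{sec:F} continue $F$ to a wide sector and expand it at infinity;
\item Section \ref{sec:inv} inverts both Laplace transforms when $|y|^{2H}/b$ is bounded;
\item Section \ref{sec:end} removes this restriction.
\end{enumerate}
Below, $C$ and $\eps$ are large and small positive constants which may change from line to line. Sectors are taken on the Riemann surface of the logarithm.

\subsection{Study of the supremum at an exponential time}\label{sec:WH}
In the clock $A$, the process $R^H/H$ is a Bessel process of index $-\nu$ stopped at $0$. Hence, with $\mathbf G_\nu$ a Gamma variable of parameter $\nu$, we have under $\bP_y$
\begin{equation}\label{eq:A}
A_\sigma\overset{\rm(law)}=\frac{y^{2H}}{2H^2\mathbf G_\nu},\qquad \varphi_{0,z}(y)=\frac{2a^\nu K_\nu(2a)}{\Gamma(\nu)}\quad\text{with }a^2=\frac{zy^{2H}}{2H^2},
\end{equation}
see \cite{GoYo}. Let $\n$ be the It\^o measure of $R$, normalised by $\n(\sup R>y)=y^{-2\mu}$. Then $\n(A_\sigma\in da)=(2H^2)^{-\nu}a^{-1-\nu}da/\Gamma(\nu)$. Set
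$$\J(\lambda,z)=\lambda\,\n\Big[\int_0^\sigma e^{-\lambda t-zA_t}dt\Big],\qquad \K(\lambda,z)=\n\big[(1-e^{-\lambda\sigma})e^{-zA_\sigma}\big].$$
Under $\Un_{\{t<\sigma\}}dt\,d\n$, the variable $R_t$ is distributed according to $m$. Given $R_t=y$, the future and the reversed past are independent, with law $\bP_y$ stopped at $\sigma$ (Bismut's decomposition). Together with scaling, this gives
\begin{equation}\label{eq:scal}
\J(\lambda,z)=\lambda^\mu\J(z\lambda^{-H}),\qquad \K(\lambda,z)=\lambda^\mu\K(z\lambda^{-H}).
\end{equation}
Put $\M(\lambda,z)=\M_0(z)+\K(\lambda,z)$, where
$$\M_0(z)=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big(\frac z{2H^2}\Big)^\nu\quad(\nu\ne1),\qquad \M_0(z)=-\frac{z\log z}{2H^2}\quad(\nu=1).$$
Let $\tau$ be the inverse of $L^0$ and $Z_\ell=X_{\tau_\ell}$. By the exponential formula, $\E[e^{-\lambda\tau_\ell-zZ_\ell}]=e^{-\ell\Psi(\lambda,z)}$ for $\Re\lambda\ge0$ and $z\in\i\R$, with
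$$\Psi(\lambda,z)=p_+\M(\lambda,z)+p_-\M(\lambda,-cz).$$
When $\nu\ge1$, one applies the formula before the limit in \eqref{eq:pv}. The compensated integrands are dominated by $C(A_\sigma\wedge A_\sigma^2)$ if $\nu>1$, and the sum of the two integrands is dominated by $C(1\wedge A_\sigma^2)$ if $\nu=1$.

The definitions of $\beta$ and $D$ mean exactly that $\Psi(0,z)=Dz^\beta(-z)^\alpha$. Thus $Z$ is strictly $\nu$-stable with positivity parameter $\beta/\nu$, and $\Psi(1,z)=\Psi(z)$. Moreover, for real $\xi\ne0$ and $\Re\lambda\ge0$,
\begin{equation}\label{eq:pos}
\Re\Psi(\lambda,\i\xi)=p_+\n\big[1-\Re e^{-\lambda\sigma-\i\xi A_\sigma}\big]+p_-\n\big[1-\Re e^{-\lambda\sigma+\i c\xi A_\sigma}\big]>0,
\end{equation}
since equality would force $(1+c)\xi A_\sigma\in2\pi\mathbb Z$, $\n$-a.e.

The use of the Wiener--Hopf factorisation for $(\tau,Z)$ goes back to Isozaki \cite{Iso}, and the path decomposition in the next proof is that of \cite{BBT}. Writing the factors as Cauchy integrals is an idea of Baxter and Donsker \cite{BaDo}.

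\begin{proposition}\label{prop:WH}
Formula \eqref{eq:F} holds. Let $\check\phi=\exp\cC[\log(\Psi(-\,\cdot)/q)]$ and
$$\check F(z)=p_-\J(cz)-q\,\check\phi(z)\,\cC[G(-\,\cdot)-1](z).$$
Then $F$ and $\check F$ are continuous on $\Re z\ge0$, real on $\R_+$, and
\begin{equation}\label{eq:WH}
\Psi(z)F(z)=p_+\J(z)+\check F(-z),\qquad z\in\i\R.
\end{equation}
\end{proposition}

\begin{proof}
Let $\e$ be an independent standard exponential time, $g$ the last zero of $Y$ before $\e$, and $S_t=\sup_{u\le t}X_u$, so that $F(z)=\E[e^{-zS_\e}]$. By excursion theory, $I=X_\e-X_g$ is independent of the path before $g$, and $q\,\E[e^{-zI}]=p_+\J(z)+p_-\J(-cz)$. The process $(Z_\ell,\ \ell<L^0_\e)$ is a L\'evy process with exponent $\Psi-q$, killed at rate $q$. Its supremum is $S_g$, because $X$ is monotone on excursion intervals.

By the Wiener--Hopf factorisation \cite[Chapter VI]{Ber}, $S_g$ and $X_g-S_g$ are independent and infinitely divisible, without drift. Their L\'evy measures are the restrictions to $\R_+$ and $\R_-$ of
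$$\Pi(dv)=\int_0^\infty\E[e^{-\tau_\ell};Z_\ell\in dv]\frac{d\ell}\ell,\qquad\text{and}\qquad \log\frac{\Psi(z)}q=\int(1-e^{-zv})\Pi(dv).$$
Scaling and the Cauchy--Schwarz inequality give $\int|v|^\eps\Pi(dv)<\infty$ for small $\eps$. We also have $\n[(1-e^{-\sigma})A_\sigma^\eps]<\infty$, so that $W=X_g-S_g+I$ has a moment of order $\eps$.

By residues, $\cC$ maps $w\mapsto e^{-wv}-1$ to $z\mapsto e^{-zv_+}-1$, and the above moments allow us to use Fubini's theorem. We get successively
\begin{gather*}
\E[e^{-zS_g}]=\frac1{\phi(z)},\qquad \E[e^{-z(S_g-X_g)}]=\frac1{\check\phi(z)},\qquad \Psi(z)=q\,\phi(z)\check\phi(-z),\\
\E[e^{-zW}]=G(z),\qquad \E[e^{-zW_\pm}]=1+\cC[G(\pm\,\cdot)-1](z),
\end{gather*}
where $W_\pm=\max(\pm W,0)$. Since $S_\e=S_g+W_+$ with independent terms, \eqref{eq:F} follows. Taking expectations in $e^{-zW_+}=e^{-zW}+1-e^{zW_-}$ and multiplying by $\Psi/\phi$ gives \eqref{eq:WH}.
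\end{proof}

\subsection{Study of $\J$ and $\K$}\label{sec:JK}
We say that $g$ \emph{has an expansion}, and write $g\approx\sum_pz^{-p}P_p(\log z)$, if for every $N$ the sum over $p\le N$ is finite and differs from $g$ by $O(|z|^{-N})$ at infinity. Here the $p$ are real and the $P_p$ are polynomials. Expansions are unique, and may be added and multiplied. They may also be composed with a function holomorphic at $0$ when $g\to0$.

\begin{lemma}\label{lem:PL}
Let $g$ be holomorphic near infinity in an open sector, with polynomial growth in closed subsectors. An expansion of $g$ along one ray then holds uniformly in closed subsectors. Similarly, if $g$ is holomorphic and bounded near $0$ in a sector, and $O(|z|^\eps)$ on one ray, then it is $O(|z|^{\eps'})$ in each closed subsector, for some $\eps'>0$.
\end{lemma}

\begin{proof}
Let the ray be $\R_+$. The remainder $g_N$ is $O(|z|^{-N})$ there, and $O(|z|^C)$ for $0\le\arg z\le\vartheta$, with an exponent $C$ independent of $N$. Apply the Phragm\'en--Lindel\"of principle to $g_N(z)z^N\exp(\i a\log^2z)$, where $2a\vartheta=N+C$. This gives $g_N=O(|z|^{-(1-u)N+uC})$ for $\arg z=u\vartheta$, and $N$ is arbitrary. The argument at $0$ is the same.
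\end{proof}

\begin{lemma}\label{lem:small}
For every $N$, we have $\bE_y[e^{-A_t};t<\sigma]\le Ct^{-N}$ when $t\ge\frac12$ and $y^2\le2t$. If $\gamma\ge0$, the bound $Ce^{-\eps t}$ holds for all $y$ and $t$.
\end{lemma}

\begin{proof}
For $\gamma\ge0$, use $\sup_y\bE_y[e^{-A_1};1<\sigma]<1$ and the Markov property. For $\gamma<0$, we have $A_t\ge t(\sup_{u\le t}R_u)^\gamma$. By comparison with dimension two,
\begin{equation}\label{eq:Gauss}
\bP_y\Big(\sup_{u\le t}R_u\ge r\Big)\le Ce^{-\eps r^2/t},\qquad y^2\le2t,
\end{equation}
and we take $r=t^a$ with $\frac12<a<\frac1{|\gamma|}$.
\end{proof}

\begin{lemma}\label{lem:entire}
There are functions $u_0,u_1,u_2$ of $(\lambda,z,y)$, entire in $(\lambda,z)$ and bounded by $C\exp(C\sqrt{|\lambda|+|z|})$ locally uniformly in $y\ge0$, such that for $\lambda>0$ and $\Re z\ge0$
$$\varphi_{\lambda,z}(y)=u_0-\M(\lambda,z)\,u_1,\qquad \lambda\,\bE_y\Big[\int_0^\sigma e^{-\lambda t-zA_t}dt\Big]=u_2+\J(\lambda,z)\,u_1.$$
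The functions $u_0,u_1$ solve $\cL u=(\lambda+zy^\gamma)u$, with $u_0\to1$ and $u_1\sim y^{2\mu}$ as $y\to0$. Moreover $u_0(0,0,y)=1$.
\end{lemma}

\begin{proof}
Let $w(y)=\lambda+zy^\gamma$ and $\mathcal Vf(y)=\int_0^y(y^{2\mu}-r^{2\mu})f(r)m(dr)$. Then $\cL\mathcal Vf=f$, and $\mathcal V[y^{a-2}]=\frac{2y^a}{a(a-2\mu)}$ for $a>2\mu$. Since $\gamma>-2$, on a bounded interval the inequality $|f|\le y^{2\mu}$ implies
$$|(\mathcal Vw)^jf|\le y^{2\mu+2j\min(1,H)}\,C^j(|\lambda|+|z|)^j/(j!)^2.$$
Set $u_1=\sum_{j\ge0}(\mathcal Vw)^j[y^{2\mu}]$ and $\mathcal T=\sum_{j\ge0}(\mathcal Vw)^j\mathcal V$. For continuous $f$ we have $(\cL-w)\mathcal Tf=f$ and $\mathcal Tf=o(y^{2\mu})$ at $0$. By \eqref{eq:A} and the series for $K_\nu$, the function $v=\varphi_{0,z}+\M_0(z)u_1(0,z,\cdot)$ is entire in $z$, with the required growth. We take $u_0=v+\lambda\mathcal Tv$ and $u_2=-\lambda\mathcal T1$.

It suffices to check the identities for $z>0$. The Markov property of $\n$ at the hitting time of $y$, and dominated convergence, give
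$$y^{-2\mu}\big(\varphi_{0,z}(y)-\varphi_{\lambda,z}(y)\big)\longrightarrow\K(\lambda,z),\qquad y\to0.$$
A solution of $\cL u=wu$ vanishing at $0$ is a multiple of $u_1$. Hence
$$\varphi_{\lambda,z}=(1+\lambda\mathcal T)\varphi_{0,z}-\K(\lambda,z)u_1,\qquad (1+\lambda\mathcal T)u_1(0,z,\cdot)=u_1,$$
which proves the first identity. The left side of the second one solves $(\cL-w)u=-\lambda$ and is equivalent to $\J(\lambda,z)y^{2\mu}$ at $0$, so the same argument applies.
\end{proof}

\begin{lemma}\label{lem:JK}
The functions $\J$ and $\K$ extend holomorphically to the sector $|\arg z|<\pi\max(1,H)$. In closed subsectors, they equal $q+O(|z|^\eps)$ at $0$, and
$$\J\approx\sum_{l\ge1}j_l\,z^{\nu-l\omega},\qquad \K\approx\sum_{l\ge1}k_l\,z^{\nu-l\omega},$$
with real coefficients and $k_1=\int_0^\infty\varphi_{0,1}^2\,dm$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of $(\lambda,z)$ for which $|\arg\lambda|$, $|\arg z|$ and $|\arg\lambda-\arg z|$ are less than $\pi$. Equivalently, $1,\lambda,z$ lie in a common open half-plane whose boundary contains $0$. Let $\|\cdot\|$ be the norm of $L^2(\R_+,m)$, and $\mathcal H$ the completion of $C_c^\infty(0,\infty)$ for $\|f'\|+\|f\|+\|y^{\gamma/2}f\|$. On $\mathcal H$ we have $|f(y)|\le Cy^\mu\|f'\|$. Consider the form
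$$\mathcal E_a(f,g)=\int_0^\infty\Big(\frac12(f'-af)\overline{(g'+ag)}+(\lambda+zy^\gamma)f\bar g\Big)dm.$$
If $(\arg\lambda,\arg z)$ stays in a compact part of its allowed range and $0\le a\le\eps|\lambda|^{1/2}$, then
$$|\mathcal E_a(f,f)|\ge\eps\big(\|f'\|^2+|\lambda|\,\|f\|^2+|z|\,\|y^{\gamma/2}f\|^2\big).$$
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $k=(\cL-\lambda-zy^\gamma)(\chi u_0)$ is supported in $[1,2]$. By the Lax--Milgram theorem, there is a unique $f_a\in\mathcal H$ with $\mathcal E_a(f_a,g)=\int e^{ay}k\bar g\,dm$ for all $g\in\mathcal H$, and it is holomorphic in $(\lambda,z)$. Uniqueness gives $f_0=e^{-ay}f_a$.

The function $\chi u_0+f_0$ solves $\cL u=(\lambda+zy^\gamma)u$, equals $1$ at $0$ and is square integrable. For $\lambda,z>0$ it is therefore $\varphi_{\lambda,z}$, because $u_1\ge y^{2\mu}$ is not square integrable. Consequently, the formulae
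$$f_0=-\M(\lambda,z)u_1\ \text{ on }(0,1),\qquad \J(\lambda,z)=\lambda\int_0^\infty(\chi u_0+e^{-ay}f_a)\,dm$$
continue $\K(\lambda,z)$ and $\J(\lambda,z)$ to $\mathcal O$. For $|\lambda|,|z|\le1$ and $a=\eps|\lambda|^{1/2}$ we have
$$\|f_0'\|\le C,\qquad \|f_a\|\le C|\lambda|^{-1/2},\qquad \|e^{-ay}\|\le C|\lambda|^{(\mu-1)/2},$$
so both functions are bounded there. The set $\mathcal O$ is convex in the variables $(\log\lambda,\log z)$. Hence $\lambda^{-\mu}\J(\lambda,z)$ and $\lambda^{-\mu}\K(\lambda,z)$ still depend only on $z\lambda^{-H}$, whose argument covers the announced sector. This continues $\J$ and $\K$, with the bound $C(1+|z|^\nu)$ in closed subsectors.

By Lemma \ref{lem:PL}, it remains to consider $z>0$. The estimate at $0$ follows from $\n[(1-e^{-\sigma})A_\sigma^\eps]<\infty$. With $\lambda=z^{-\omega}$, \eqref{eq:scal} reads
$$\J(z)=z^\nu\lambda\int_0^\infty e^{-\lambda t}\,\n[e^{-A_t};t<\sigma]\,dt,$$
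and the same holds for $\K$ with $A_\sigma$ in place of $A_t$. Under $\n$, the variable $R_1$ has a Gaussian tail. So the Markov property and Lemma \ref{lem:small} show that $\n[e^{-A_t};t<\sigma]$ decays faster than any power of $t$. We conclude by Taylor's formula in $\lambda$.
\end{proof}

\subsection{The asymptotics of $F$}\label{sec:F}

\begin{lemma}\label{lem:Cauchy}
Let $g$ be holomorphic in two sectors around $\i\R_+$ and $\i\R_-$, with an expansion in each, and $|g(z)|\le C|z|^a$ for some $a\in(0,1)$. Then $\cC[g]$ extends to a sector $|\arg z|<\frac\pi2+\eps$, where it is bounded by $C|z|^a$ and has an expansion.
\end{lemma}

\begin{proof}
Rotating the two half-lines of integration to the left gives the extension and the bound. By Lemma \ref{lem:PL} we may then take $z>1$. The integral over $|w|\le1$ is holomorphic at $z=\infty$. On $|w|>1$, a remainder $O(|w|^{-N-1})$ contributes a polynomial in $1/z$ plus $O(z^{-N})$, because
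$$\frac z{z-w}=\sum_{j<N}\Big(\frac wz\Big)^j+\Big(\frac wz\Big)^N\frac z{z-w},\qquad\Big|\frac z{z-w}\Big|\le1.$$
For the terms of the expansion of $g$, we use
$$\int_1^\infty\xi^{-p}\frac{z}{z\mp\i\xi}\frac{d\xi}\xi=-\frac{\pi(\pm\i z)^{-p}}{\sin(\pi p)}+\sum_{j\ge0}\frac{(\pm\i/z)^j}{p-j},\qquad p>-1,$$
and the derivatives of this identity in $p$. The singularities at integer $p$ are removable.
\end{proof}

\begin{proposition}\label{prop:F}
There exist $\Theta>\frac\pi2(1+H)$ and $r_0\ge0$, with $r_0=0$ if $\gamma\ne0$, such that $F$, $\J$ and $\K$ are holomorphic and bounded by $C(1+|z|)^C$ in
$$\Omega=\{|z|>r_0,\ |\arg z|<\Theta\},$$
and have expansions uniformly in $\Omega$. That of $F$ is $\sum_{s\ge\theta}z^{-\omega s}P_s(\log z)$, where, with the convention $\deg0=-1$,
\begin{equation}\label{eq:deg}
P_\theta=\kappa\,\Gamma(1+\beta)\Gamma(1-\theta),\qquad \deg P_s\le d(s)-1+\Un_{\{s\in\N\}}.
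\end{equation}
Moreover, $F$ and $\check F$ are holomorphic and polynomially bounded in a full sector $|\arg z|<\frac\pi2+\eps$, and H\"older continuous at its vertex.
\end{proposition}

\begin{proof}
\emph{Existence of the expansion.} By Lemma \ref{lem:JK}, $\Psi$ tends to $q$ at $0$ and is equivalent to $Dz^\beta(-z)^\alpha$ at infinity. By \eqref{eq:pos} and compactness, it has no zero in thin sectors around $\i\R_\pm$. So Lemma \ref{lem:Cauchy} applies to $\log(\Psi/q)$. For $z>0$ and $g(\bar w)=\overline{g(w)}$, we have
\begin{equation}\label{eq:real}
\cC[g](z)=\frac1\pi\int_0^\infty\Big(\frac{z\Re g(\i\xi)}{z^2+\xi^2}+\frac{z^2\Im g(\i\xi)}{\xi(z^2+\xi^2)}\Big)d\xi.
\end{equation}
As $\arg\Psi(\i\xi)=\frac\pi2(\beta-\alpha)+O(\xi^{-\omega})$, we obtain when $z\to+\infty$
\begin{multline*}
\log\phi(z)=\frac12\log\frac{Dz^\nu}q+\frac{\beta-\alpha}2\log z\\
+\int_0^\infty\Big(\frac{\arg\Psi(\i\xi)}\pi-\frac{\beta-\alpha}2\Un_{\{\xi>1\}}\Big)\frac{d\xi}\xi+o(1).
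\end{multline*}
Hence $\phi$ has an expansion starting with a multiple of $z^\beta$, and likewise $\check\phi$ with $z^\alpha$. In thin sectors, $G$ then has an expansion, is $O(|z|^{\beta-\omega})$ at infinity, where $\beta<\omega$, and is $1+O(|z|^\eps)$ at $0$. A second application of Lemma \ref{lem:Cauchy} gives expansions for $F$ and $\check F$, and the last assertion.

Since $G\to0$ at infinity, $W$ has no atom at $0$. Recall that $S_\e-X_\e=W_-$ and $W\le I$. Therefore $\E[e^{-zW_+}]\to\Pb(W<0)=\varpi\ge p_-$ as $z\to+\infty$, and \eqref{eq:real} gives the integral formula for $\varpi$. The value of $P_\theta$ follows from \eqref{eq:F}.

\emph{Continuation.} We continue $\Psi$ from $\i\R_+$, reading $-z$ as $e^{-\i\pi}z$. Assume first $\gamma\ne0$. Then $\pi\max(1,H)>\frac\pi2(1+H)$, so $\Psi$ is holomorphic in a sector wider than $|\arg z-\frac\pi2|\le\frac\pi2H$. A point of this closed sector may be written $z=\i\xi\lambda^{-H}$ with $\Re\lambda\ge0$, and there $\Psi(z)=\lambda^{-\mu}\Psi(\lambda,\i\xi)\ne0$ by \eqref{eq:pos}. In view of the behaviour at $0$ and at infinity, $1/\Psi$ is bounded for $\pi-\Theta<\arg z<\Theta$, with some $\Theta>\frac\pi2(1+H)$.

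If $\gamma=0$, then $\J(z)=q(1+z)^{\mu-1}$ and $\K(z)=q((1+z)^\mu-z^\mu)$. Their expansions converge for $|z|>1$, whatever $\arg z$. The same conclusion therefore holds on $|z|>r_0$, for large $r_0$.

Suppose now that $F$ and $\check F$ are holomorphic and polynomially bounded for $|z|>r_0$ and $|\arg z|<\vartheta$, where $\frac\pi2<\vartheta<\Theta$. Let $\vartheta'=\min(\Theta,\vartheta+\pi)$. Solving \eqref{eq:WH} for $F$ continues it up to $\arg z<\vartheta'$, and solving it for $\check F$ continues $\check F$ down to $\arg z>-\vartheta'$. By reflection, we may replace $\vartheta$ by $\vartheta'$. We reach $\Theta$ in finitely many steps. Lemma \ref{lem:PL} extends the expansion, after a slight decrease of $\Theta$.

\emph{The exponents.} Put $z=e^{\i\pi}r$. Then $\Psi\approx\sum_{l\ge0}\psi_lr^{\nu-l\omega}$, with
$$\psi_0=De^{\i\pi\beta},\qquad\psi_l=k_l\big(p_+e^{\i\pi(\nu-l\omega)}+p_-c^{\nu-l\omega}\big)\quad(l\ge1).$$
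The expansions of $F$ and $\check F$ have real coefficients. We identify the coefficients of $r^{\nu-\omega s}$ in \eqref{eq:WH}, as polynomials in $v=\log r$, and take imaginary parts for real $v$. This eliminates $\check F$:
\begin{equation}\label{eq:rec}
\sum_{l\ge0}\Im\Big(\psi_l\,e^{-\i\pi\omega(s-l)}P_{s-l}(v+\i\pi)\Big)=p_+\,j_s\sin(\pi(\nu-\omega s)),
\end{equation}
where $j_s=0$ if $s\notin\N$, and $P_s=0$ if $s<\theta$. Let $s\ge\theta$, and assume the bound in \eqref{eq:deg} for $s-1,s-2,\ldots$ The term $l=0$, which is
$$D\Im\big(e^{\i\pi(\beta-\omega s)}P_s(v+\i\pi)\big),$$
then has degree at most $d(s-1)-1+\Un_{\{s\in\N\}}$. If $P_s\ne0$, this term has degree $\deg P_s-1$ when $s\in\theta+H\N$, and $\deg P_s$ otherwise. Since $d(s)=d(s-1)+\Un_{\{s\in\theta+H\N\}}$, the bound follows by induction.
\end{proof}

\subsection{Inversion of the Laplace transforms}\label{sec:inv}
Let $\Lambda_r$ be the contour made of the rays $\{|z|\ge r,\ \arg z=\pm(\frac\pi2+\eps)\}$ and of the arc of radius $r$ joining them across $\R_+$, oriented upwards. Put
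$$F_\lambda(z)=F(z\lambda^{-H}),\qquad \mathcal N_\lambda(z)=\J(\lambda,z)-\M(\lambda,z)F_\lambda(z),$$
$$\Phi(z)=\begin{cases}
u_0(\lambda,z,y)F_\lambda(z)+u_1(\lambda,z,y)\,\mathcal N_\lambda(z)&\text{if }y\ge0,\\[2pt]
u_0(\lambda,-cz,|y|)F_\lambda(z)-\frac{p_+}{p_-}u_1(\lambda,-cz,|y|)\,\mathcal N_\lambda(z)&\text{if }y<0.
\end{cases}$$

\begin{lemma}\label{lem:contour}
For $b,\lambda,r>0$ and $y\in\R$,
$$\E_{(0,y)}\big[e^{-\lambda T_b}\big]=u_0(\lambda,0,|y|)-\frac1{2\pi\i}\int_{\Lambda_r}e^{zb}\,\Phi(z)\frac{dz}z.$$
\end{lemma}

\begin{proof}
If $y\ge0$, let $\varrho$ be the law of $S_{\e/\lambda}$. If $y<0$, let $\varrho$ be the law of the supremum of $X$ over $[\sigma_0,\e/\lambda]$, restricted to $\{\sigma_0<\e/\lambda\}$. In both cases the left side is $\varrho([b,\infty))$. Let $\hat\varrho(z)=\int e^{-zv}\varrho(dv)$ for $z\in\i\R$. We apply the Markov property at $\sigma_0$ and Lemma \ref{lem:entire}. For $y\ge0$, this gives $\hat\varrho=\Phi+u_2(\lambda,z,y)$. For $y<0$, it gives $\hat\varrho=\varphi_{\lambda,-cz}(|y|)F_\lambda$, while \eqref{eq:WH} reads
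$$p_-\M(\lambda,-cz)F_\lambda(z)=p_+\mathcal N_\lambda(z)+\lambda^\mu\check F(-z\lambda^{-H}).$$
In both cases $\hat\varrho=\Phi+\check\Phi$, with $\check\Phi$ holomorphic in $\Re z<0$. The two terms are H\"older continuous at $0$ and $O(e^{C\sqrt{|z|}})$.

By Fourier inversion, with a symmetric improper integral,
$$\varrho((b,\infty))+\frac12\varrho(\{b\})=\frac1{2\pi\i}\int_{-\i\infty}^{\i\infty}e^{zb}\big(\hat\varrho(0)-\hat\varrho(z)\big)\frac{dz}z.$$
The function $e^{zb/2}\hat\varrho(z)$ is bounded on $\i\R$ and on $\Lambda_0$, hence between them by Phragm\'en--Lindel\"of. Jordan's lemma moves the integral to $\Lambda_0$. It is then continuous in $b$, so $\varrho(\{b\})=0$. The contribution of $\check\Phi$ vanishes, by closing the contour to the left. In that of $\Phi$ we deform $\Lambda_0$ into $\Lambda_r$, and note that $\Phi(0)=u_0(\lambda,0,|y|)$, since $\mathcal N_\lambda(0)=0$.
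\end{proof}

\begin{proposition}\label{prop:cone}
Let $k>0$ and $N\in(\theta,\infty)\setminus\cS$. Uniformly in $t>0$ and $|y|^{2H}\le kb$,
\begin{equation}\label{eq:cone}
\Pb_{(0,y)}(T_b>t)=\sum_{s\in\cS,\,s<N}\ \sum_{j<d(s)}a_{s,j}(b,y)\Big(\frac{b^\omega}t\Big)^s\log^j\frac t{b^\omega}+O\Big(\Big(\frac{b^\omega}t\Big)^N\Big),
\end{equation}
where the $a_{s,j}$ are bounded on this region. For large $t/b^\omega$, the expansion may be differentiated in $t$.
\end{proposition}

\begin{proof}
By scaling we take $b=1$ and $y$ bounded. Let $|\arg\lambda|\le\frac\pi2+\eps$ and $r=1+2r_0\max(1,|\lambda|)^H$. For small $\eps$, we have $z\lambda^{-H}\in\Omega$ for all $z\in\Lambda_r$. So Lemma \ref{lem:contour} continues $f(\lambda)=\E_{(0,y)}[1-e^{-\lambda T_1}]$ to this sector. Since $r_0=0$ unless $H=1$, we get $|f(\lambda)|\le Ce^{C|\lambda|}$ for $|\lambda|\ge1$.

For $|\lambda|\le1$ the contour is fixed, and $|z\lambda^{-H}|\ge|\lambda|^{-H}$ on it. We insert
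$$F_\lambda(z)\approx\sum_s\lambda^sz^{-\omega s}P_s(\log z-H\log\lambda),$$
the expansions of $\J(\lambda,z)$ and $\K(\lambda,z)$, which involve only the powers $\lambda,\lambda^2,\ldots$ by \eqref{eq:scal}, and the Taylor series of $u_0$ and $u_1$ in $\lambda$. The remainders are $O(|\lambda|^Ne^{C\sqrt{|z|}})$, which is integrable against $e^z$ on $\Lambda_r$. As $u_0(0,0,\cdot)=1$, we obtain in the whole sector
$$f(\lambda)=\sum_{\theta\le s\le N}\lambda^s\widetilde P_s(y;\log\lambda)+O\big(|\lambda|^Ne^{C|\lambda|}\big).$$
The coefficients are bounded in $y$. The degrees obey the bound in \eqref{eq:deg}, because that bound does not decrease when $s$ is replaced by $s+1$.

The function $f$ is bounded on $\Re\lambda\ge0$. Moving the contour as in Lemma \ref{lem:contour}, we find for $t\ge t_0$, with $t_0$ large,
$$\Pb_{(0,y)}(T_1>t)=\frac1{2\pi\i}\int_{\Lambda_{1/t}}e^{\lambda t}f(\lambda)\frac{d\lambda}\lambda.$$
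The remainder contributes $O(t^{-N})$, and each derivative in $t$ gains a factor $1/t$. The other terms are given by Hankel's formula
\begin{equation}\label{eq:Hankel}
\frac1{2\pi\i}\int_{\Lambda_{1/t}}e^{\lambda t}\lambda^{s-1}\log^j\lambda\,d\lambda=\frac{\partial^j}{\partial s^j}\frac{t^{-s}}{\Gamma(1-s)}.
\end{equation}
When $s$ is a positive integer, $1/\Gamma(1-s)$ vanishes and the degree drops by one. This proves \eqref{eq:cone} for $t\ge t_0$. For $t\le t_0$, every term of \eqref{eq:cone} is $O(t^{-N})$.
\end{proof}

\subsection{Proof of Theorems \ref{theo:A} and \ref{theo:D}}\label{sec:end}
By scaling, we assume from now on that $\rho=1$. The region where $h$ is small requires a sharper form of Lemma \ref{lem:small}.

\begin{lemma}\label{lem:rel}
For every $N$, uniformly in $b,y>0$ with $\rho=1$ and in $t\ge\frac12$,
$$\bP_y(t<\sigma,\ A_t\le b)\le C\,h(b,y)\,t^{-N}.$$
\end{lemma}

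\begin{proof}
If $b$ is bounded away from $0$, so is $h$, and Lemma \ref{lem:small} suffices. Let then $b$ be small, so that $y\in[\frac12,1]$ and $a=y^{2H}/(2H^2b)$ is of order $1/b$. By \eqref{eq:A},
$$h(b,y)=b^\beta\,\E\big[(1-a/\mathbf G_\nu)_+^\beta\big]\ge b^\beta(1+a)^{-\beta}\,\Pb(\mathbf G_\nu>1+a)\ge b^Ce^{-a}.$$
If $\gamma=0$, the event is empty. If $\gamma<0$, it forces $\sup_{u\le t}R_u\ge(t/b)^{1/|\gamma|}$. By \eqref{eq:Gauss} its probability is at most $C\exp(-\eps\,t^{2/|\gamma|-1}b^{-2/|\gamma|})$, which is enough because $2/|\gamma|>1$.

Let $\gamma>0$ and $z=a/b$. By \eqref{eq:A}, $e^{zb}\varphi_{0,z}(y)\le b^{-C}e^{-a}$. By Markov's inequality, it is thus enough to prove that
\begin{equation}\label{eq:goal}
\bE_y[e^{-zA_t};t<\sigma]\le C\varphi_{0,z}(y)\exp(-t\,b^{-\eps}).
\end{equation}
Let $r_i=2^{-i}y$ and $\xi_i=zr_i^{2H}$ for $0\le i\le n$, where $n=O(\log\frac1b)$ is the first index with $\xi_n\le1$. Put $r_{n+1}=0$. On $\{t<\sigma\}$, one of the successive passages from $r_i$ to $r_{i+1}$ lasts longer than $t'=t/(n+1)$. The first such passage starts no later than $t-t'$.

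During it, $R\ge r_i/2$ if $i<n$. If $i=n$, we use the exponential bound of Lemma \ref{lem:small}, rescaled, and the fact that $z^\omega$ is of order $zr_n^\gamma$. The strong Markov property then gives
$$\bE_y[e^{-zA_t};t<\sigma]\le C\sum_{i=0}^n\frac{\varphi_{0,z}(y)}{\varphi_{0,z}(r_i)}\exp(-\eps zr_i^\gamma t').$$
Now $\xi_i\ge4^{-H}$, and $1/\varphi_{0,z}(r_i)\le\exp(C\sqrt{\xi_i})$ by \eqref{eq:A}. Since $\eps z^{-\omega/2}\le r_i\le1$, we also have
$$zr_i^\gamma=\sqrt{\xi_i}\,\sqrt z\,r_i^{H-2}\ge\eps\sqrt{\xi_i}\;z^{\min(1/2,\,\omega)}.$$
As $z$ is of order $b^{-2}$, \eqref{eq:goal} follows for small $b$.
\end{proof}

\begin{lemma}\label{lem:stop}
For every $N$ there is $k>0$ with the following property. For each $(b,y)\in\cD$ with $\rho=1$, there is a stopping time $\zeta$ such that, writing $b'=b-X_\zeta$, we have $b'>0$ and $|Y_\zeta|^{2H}\le kb'$ on $\{\zeta<T_b\}$, and
\begin{gather*}
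\Pb_{(0,y)}(\zeta\wedge T_b>t)\le Ch(b,y)\,t^{-N}\qquad(t\ge\tfrac12),\\
\E_{(0,y)}\big[b'^\beta(1+b'^\omega+\zeta)^N;\ \zeta<T_b\big]\le Ch(b,y).
\end{gather*}
The constant $C$ does not depend on $(b,y)$.
\end{lemma}

\begin{proof}
If $y\ge0$, take $\zeta=\sigma_0$. Then $b'\le1$ and $\E_{(0,y)}[b'^\beta;\zeta<T_b]=h(b,y)$, so both bounds follow from Lemma \ref{lem:rel}.

If $y<0$, then $h(b,y)$ is bounded below. Up to $\sigma_0$ we have $|Y|=R$ and $b-X=b+cA$. Take
$$\zeta=\inf\{t\ge0,\ R_t^{2H}\le k(b+cA_t)\}<\sigma_0,$$
and assume $\zeta>0$, since otherwise there is nothing to prove. For $j>H+1$, the function $f(b,r)=r^{2j}-\frac k2\,b\,r^{2j-2H}$ satisfies
$$\cL f+cr^\gamma\partial_bf\le\Big(2j^2-\frac{kc}2\Big)r^{2j-2}\le0$$
when $kc\ge4j^2$. Moreover $\frac12r^{2j}\le f\le r^{2j}$ where $r^{2H}\ge kb$. So $f(b+cA,R)$ stopped at $\zeta$ is a non-negative supermartingale, and $\sup_{t\le\zeta}R_t$ exceeds $r$ with probability at most $2r^{-2j}$. By the Markov property at the multiples of $\sqrt t$, the probability that $R$ stays in $(0,t^{1/4}]$ up to time $t$ is at most $Ce^{-\eps\sqrt t}$. Hence $\Pb_{(0,y)}(\zeta>t)\le Ct^{-j/2}$. Since $b'=R_\zeta^{2H}/k$, it remains to choose $j$ large.
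\end{proof}

We now prove Theorem \ref{theo:A}. As $\cS$ is discrete, we may assume $N\notin\cS$. Take $\zeta$ from Lemma \ref{lem:stop}, with $3N+1$ in place of $N$, and write $Q(t,b,y)=\Pb_{(0,y)}(T_b>t)$. For $t\ge1$, the strong Markov property gives
$$Q(t,b,y)=\E_{(0,y)}\big[Q(t-\zeta,b',Y_\zeta);\ \zeta<T_b,\ \zeta\le t/2\big]+O\big(h(b,y)t^{-N}\big).$$
We insert \eqref{eq:cone}, and expand each $(t-\zeta)^{-s}\log^j((t-\zeta)/b'^\omega)$ in the powers $(\zeta/t)^l$, $l\le N-s$. Since $d(\theta)=1$, for $s<N$ and $j<d(s)$ we have
$$b'^{\omega s}(1+|\log b'|)^j\le Cb'^\beta(1+b'^\omega)^N.$$
By Lemma \ref{lem:stop}, all the remainders therefore have expectation $O(h(b,y)t^{-N})$. In the other terms we remove the restriction $\zeta\le t/2$ at the same cost, using $\Un_{\{\zeta>t/2\}}\le(2\zeta/t)^N$.

What is left is a sum of terms $t^{-s-l}\log^jt$, with $j<d(s)\le d(s+l)$, whose coefficients are $O(h(b,y))$. By uniqueness of expansions, these coefficients do not depend on $N$. The statement on derivatives is contained in Proposition \ref{prop:cone}.

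It remains to identify the first coefficient. Let $U(b)=\Pb(S_\e<b)$. By Proposition \ref{prop:F} and Karamata's theorem, $U(b)\sim\kappa\,\Gamma(1-\theta)b^\beta$ as $b\to0^+$. In particular $U(b)\le Cb_+^\beta$. Since $\Pb_{(0,y)}(\e/\lambda<\sigma_0)=O(\lambda^\mu)$ and $\mu>\theta$, dominated convergence gives, as $\lambda\to0$,
\begin{align*}
\Pb_{(0,y)}(T_b>\e/\lambda)&=\E_{(0,y)}\big[e^{-\lambda\sigma_0}U\big(\lambda^H(b-X_{\sigma_0})\big)\big]+O(\lambda^\mu)\\
&\sim\kappa\,\Gamma(1-\theta)\,h(b,y)\,\lambda^\theta.
\end{align*}
The coefficient of $t^{-\theta}$ is thus $\kappa h(b,y)$. Theorems \ref{theo:A} and \ref{theo:D} are proved. \qed

\subsection{Proof of Corollary \ref{cor:B}}
The second element of $\cS$ is $\theta+\min(1,H)$, and $d$ equals $1$ there unless $\gamma=0$. This gives the first assertion.

Let $\gamma\ge0$. By \eqref{eq:A} and \cite[6.576.4]{GrRy},
$$k_1=\frac{\omega}{2\mu}(2H^2)^{\omega-\nu}\,\frac{\Gamma(\omega)^2\,\Gamma(\omega+\nu)\,\Gamma(\omega-\nu)}{\Gamma(\nu)^2\,\Gamma(2\omega)}.$$
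Since $p_-c^\nu\sin(\pi\beta)=p_+\sin(\pi\alpha)$, we find $\Im(\psi_1e^{-\i\pi\beta})=-DE$. Here $E>0$, because $0<\alpha<\omega\le1$. Equation \eqref{eq:rec} at $s=\theta+1$ becomes
$$\Im\big(e^{-\i\pi\omega}P_{\theta+1}(v+\i\pi)\big)=E\,P_\theta.$$
If $\gamma>0$, then $P_{\theta+1}$ is the constant $-EP_\theta/\sin(\pi\omega)$. If $\gamma=0$, it is affine with slope $-EP_\theta/\pi$.

For $y=0$ we have $\Phi=F_\lambda$. By Lemma \ref{lem:contour} and \eqref{eq:Hankel}, a term $z^{-\omega s}$ of $F$ contributes
$$\frac{t^{-s}}{\Gamma(1+\omega s)\,\Gamma(1-s)}$$
to $\Pb(T_1>t)$, and logarithmic terms are obtained by differentiating in $s$. We conclude with $\Gamma(1-\theta)=-\theta\,\Gamma(-\theta)$. \qed

\section{The case $\gamma=-1$}

We prove Theorem \ref{theo:C}. Here $H=\frac12$, and by scaling we may take $\lambda=2$, so that $u=b$. The idea is to remove the killing by the substitution $u\mapsto\tanh u$. This is the classical change of time which turns the harmonic oscillator into the heat equation.

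\subsection{The Laplace transform of $T_b$}
Let $t(a)$ be the inverse of $A$, and $B_a=2\sqrt{R_{t(a)}}$. Then $B$ is a Bessel process of index $-\nu$, and $2t(a)=\frac12\int_0^aB_v^2dv$. Under $\n$, given $A_\sigma=a$, it is a Bessel bridge of dimension $2+2\nu$ from $0$ to $0$. Given $A_\sigma>a$, the variable $B_a$ has density $\frac ra e^{-r^2/2a}$, and $B$ on $[0,a]$ is a bridge of the same dimension from $0$ to $B_a$. For the bridge from $0$ to $r$, a formula of Pitman and Yor \cite{PiYo} gives
$$\E\Big[\exp\Big(-\frac12\int_0^aB_v^2dv\Big)\Big]=\Big(\frac a{\sinh a}\Big)^{1+\nu}\exp\Big(-\frac{r^2}{2a}(a\coth a-1)\Big).$$
With $C_0=2^\nu/\Gamma(\nu)$, we deduce
$$\n[e^{-2\sigma};A_\sigma\in da]=\frac{C_0\,da}{(\sinh a)^{1+\nu}},\qquad k(a):=\n[e^{-2t(a)};A_\sigma>a]=\frac{C_0}{\nu(\sinh a)^\nu\cosh a}.$$
Let $p(a)=p_\pm$ according to the sign of $a$. The process $b-Z$, killed by the weight $e^{-2\tau}$, has generator
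$$\mathcal Ag(u)=C_0\ \mathrm{f.p.}\!\int\frac{p(u-v)\,g(v)}{|\sinh(u-v)|^{1+\nu}}\,dv.$$
The finite part is obtained by integrating over $|u-v|>\eps$ and discarding the divergent powers of $\eps$. It is invariant under smooth changes of variable. Indeed, these create no constant term when $\nu\ne1$, and when $\nu=1$ the contributions of the two sides cancel, because $p_+=p_-$.

By Rogozin's formula \cite{Rog}, the probability that $\xi-Z$ leaves $(0,1)$ downwards is
$$g_0(\xi)=\frac{\Gamma(\nu)}{\Gamma(\alpha)\Gamma(\beta)}\int_\xi^1w^{\beta-1}(1-w)^{\alpha-1}dw.$$
Extended by $1$ on $\R_-$ and by $0$ on $[1,\infty)$, this function is harmonic in $(0,1)$ for the stable process. That is,
$$\mathrm{f.p.}\!\int_0^1\frac{p(\xi-w)g_0(w)}{|\xi-w|^{1+\nu}}dw=-\frac{p_+}{\nu\,\xi^\nu}.$$
Let $g(u)=(\cosh u)^{\nu-1}g_0(\tanh u)\Un_{\{u>0\}}$, which is bounded since $\nu-1<2\alpha$. From $\sinh(u-v)=\cosh u\cosh v\,(\tanh u-\tanh v)$, we get $\mathcal Ag=-p_+k$ on $(0,\infty)$.

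Apply Dynkin's formula up to the first passage time $\ell_\eps$ of $Z$ above $b-\eps$. The process $Z$ crosses $b$ by a jump, from a supremum strictly below $b$, so $\ell_\eps=\ell_0$ for small $\eps$, a.s. In the limit,
$$g(b)=p_+\,\E\Big[\int_0^{\ell_0}e^{-2\tau_\ell}\,k(b-Z_\ell)\,d\ell\Big].$$
By the compensation formula, the right side is $\E[e^{-2T_b}]$. The value of $\kappa$ follows from $1-g(u)\sim\Gamma(\nu)u^\beta/(\Gamma(\alpha)\Gamma(1+\beta))$ as $u\to0$.

\subsection{Divergence of the expansion}
For $\delta=1$ we have $\alpha=\beta=\frac12$, and
$$1-g(u)=\frac2\pi\arcsin\sqrt{\tanh u}=\sum_{n\ge0}a_nu^{n+1/2},\qquad a_0=\frac2\pi,\quad a_1=\frac1{3\pi}.$$
The radius of convergence is finite, since $g'(u)^2$ has a pole at $\i\pi/2$. By \eqref{eq:Hankel}, the expansion of $\Pb(T_1>t)$ is
$$\sum_{n\ge0}\frac{a_n}{\Gamma(\frac34-\frac n2)}\,(2t)^{-\frac14-\frac n2}.$$
As $|1/\Gamma(\frac34-\frac n2)|=\Gamma(\frac14+\frac n2)/(\pi\sqrt2)$, its terms are unbounded for every $t$. \qed

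\end{document}
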